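# Sharp Ricci defect estimates for microlocalized Einstein metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klainerman and Rodnianski bounded the derivative of one component of the Ricci tensor of a frequency-truncated $H^{2+\gamma}$ vacuum metric, along regular light cones. We improve their bound by the factor $\lambda^{-\gamma}$ and construct exact vacuum solutions showing that this gain is optimal. Our main estimate holds for all $3/2<s<3$, for spatial derivatives of every order, and uniformly over all non-timelike Lipschitz graphs, including cones with caustics. We also estimate the whole one-form $\mathrm{Ric}(L,\cdot)$ and the scalar curvature.

## 1. Results

### Previous work

Write $\partial$ for spacetime derivatives and $\nabla$ for spatial coordinate derivatives. Let $g$ solve the Einstein vacuum equations in wave coordinates, with
$$\|\partial g\|_{L^\infty H^{1+\gamma}}+\|\partial g\|_{L^2L^\infty}\le B,\qquad \gamma>0. \tag{1.1}$$
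Let $H$ be its truncation to spatial frequencies $\lesssim\lambda$, and put $\hat H(t,x)=H(t/\lambda,x/\lambda)$. The main theorem of Klainerman and Rodnianski in [KR3] is
$$\int\|\nabla R_{44}(\hat H)\|_{L^2(S_{\tau,u})}\,d\tau\lesssim\lambda^{-1}. \tag{1.2}$$
Here the $S_{\tau,u}$ are the sections of a light cone $C_u$ of $\hat H$ with generator $L$, and $R_{44}=\mathrm{Ric}(L,L)$. Time is restricted to $\tau\lesssim\lambda^{1-8\epsilon_0}$, with $5\epsilon_0<\gamma$. Their proof in fact gives $\lambda^{-1-4\epsilon_0}$. It uses $\gamma>0$ and the control of the cones from [KR2].

Estimate (1.2) is a key step in the $H^{2+\gamma}$ existence theorem [KR1]. Later work took other routes. Smith and Tataru [ST] used wave packets. Wang [W] avoided truncating the metric, precisely because of the Ricci defect. The bounded $L^2$ curvature theorem [KRS] also works with the untruncated metric. To my knowledge, [KR3] remains the best estimate for this quantity, and no lower bound was known.

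### Setting

Fix $3/2<s<3$, $B\ge1$ and $0<T\le1$. Let $g$ be a vacuum metric in wave coordinates on $[0,T]\times\mathbb R^3$, in the sense of distributions. Put $a(t)=\|\partial g(t)\|_{L^\infty}$. Assume uniform hyperbolicity, as in [KR1],
$$|g|\le B,\qquad g_{00}\le-B^{-1},\qquad (g_{ij})\ge B^{-1}\mathrm{Id}, \tag{1.3}$$
and assume
$$\|\partial g\|_{L^\infty H^{s-1}}+\|a\|_{L^1}\le B. \tag{1.4}$$

Let $m$ be smooth, real and radial, equal to $1$ for $|\zeta|\le1$ and to $0$ for $|\zeta|\ge2$. Set $P_{\le\lambda}=m(D/\lambda)$ and $H=P_{\le\lambda}g$. Since $|g-H|\lesssim\lambda^{3/2-s}$, the metric $H$ satisfies (1.3) with $2B$ for all large dyadic $\lambda$. We consider only such $\lambda$.

Let $C=\{t=f(x)\}$, where $f:\mathbb R^3\to[0,T]$ is Lipschitz. Let $G$ be either $H|_C$ or $g|_C$. Put
$$\xi=dt-df,\qquad L=G^{-1}\xi,\qquad \|F\|_C=\|F(f(x),x)\|_{L^2(dx)}.$$
We call $C$ *non-timelike* if $G^{-1}(\xi,\xi)\le0$ almost everywhere. By (1.3), this forces $|\nabla f|\le C_0(B)$. The boundary of the causal future of any set, truncated at $t=T$, is such a graph, whatever its singularities. Where $C$ is null, $L$ is a null generator with $|L|\approx1$.

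**Theorem 1.** Assume (1.3) and (1.4), and let $s_*=\min(s-1,s/2)$. For every non-timelike graph $C$ and every $n\ge0$,
$$\|a^{-1}L^\mu L^\nu\nabla^nR_{\mu\nu}(H)\|_C\lesssim\lambda^{n+1-s}, \tag{1.5}$$
$$\|a^{-1}L^\mu\nabla^nR_{\mu\nu}(H)\|_C+\|a^{-1}\nabla^nR(H)\|_C\lesssim\lambda^{n-s_*}. \tag{1.6}$$
Here $R(H)$ is the scalar curvature. The constants depend only on $s,B,m,n$.

The quotients are read as $0$ where $a\in\{0,\infty\}$. Where $a=0$, the numerators vanish. For the sections $S_t=\{f=t\}$, the coarea formula and Cauchy–Schwarz give
$$\int_0^T\|F\|_{L^2(S_t)}\,dt\lesssim\|a\|_{L^2}\,\|a^{-1}F\|_C. \tag{1.7}$$
Thus Theorem 1 controls the norm used in (1.2).

**Theorem 2.** In the setting of [KR3], with $0<\gamma<1$,
$$\int\|\nabla R_{44}(\hat H)\|_{L^2(S_{\tau,u})}\,d\tau\lesssim\|a\|_{L^2}\,\lambda^{-1-\gamma}\lesssim\lambda^{-1-\gamma-4\epsilon_0}.$$

**Theorem 3 (sharpness).** Let $s=2+\gamma\in(2,3)$. There are $B,T$ such that, for every large $\lambda$, each statement below holds for some smooth vacuum metric in wave coordinates on $[0,T]\times\mathbb R^3$ satisfying (1.1) and (1.3).

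1. On a light cone of $H$,
$$\int_0^T\|L^\mu L^\nu\nabla^nR_{\mu\nu}(H)\|_{L^2(S_t)}\,dt\gtrsim\lambda^{n+1-s}$$
for any fixed $n$. For $n=1$, the same bound holds for $\nabla R_{44}(H)$.
2. On a null hypersurface of $g$,
$$\int_0^T\|\nabla\mathrm{Ric}(H)\|_{L^2(S_t)}\,dt\gtrsim\lambda^{5/2-s}.$$

After rescaling, the lower bound for $\nabla R_{44}$ is $\lambda^{-1-\gamma}$. This matches Theorem 2 on time intervals where $\|a\|_{L^2}\approx1$. Letting $\gamma\downarrow0$, we see that the exponent in (1.5) is optimal for all $2\le s<3$. Part 2 shows that the uncontracted Ricci tensor loses half a derivative.

I do not claim optimality for $s<2$, or of (1.6) for $s>2$. Theorem 1 is an a priori estimate and does not assert existence for $s\le2$. Local existence in wave coordinates fails in $H^2$ [EL].

**Method and credit.** The use of the wave gauge together with dyadic flux estimates comes from [KR2, KR3]. The cancellations in the quadratic terms are related to the weak null structure of [LR]. Writing commutators through increments follows [CET].

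Three further ingredients give the improvement:

- The expression $(\det g)^2\mathrm{Ric}(g)$ is polynomial, so low-frequency interactions cancel exactly.
- We translate the hypersurface instead of commuting $L$ with the truncation, so $L$ is never differentiated.
- A time weight of bounded variation replaces trace estimates on the sections $S_t$.

## 2. Estimates on time slices

We use the following standard facts on $\mathbb R^3$ (see [BCD, Chapter 2]). The letter $c$ denotes any smooth function of $g$.

- Multiplication by $c$ is bounded on $H^r$ for $|r|\le s$.
- Multiplication maps $H^{r_1}\times H^{r_2}$ to $H^r$ if $r\le\min(r_1,r_2)$, $r_1+r_2>0$ and $r<r_1+r_2-3/2$.
- $\|vw\|_{H^{s-1}}\lesssim\|v\|_\infty\|w\|_{H^{s-1}}+\|w\|_\infty\|v\|_{H^{s-1}}$.

Together with Sobolev embedding, these give
$$\|\nabla c\|_{H^{s-1}}+\|\partial g\|_{L^3}\lesssim1,\qquad\|c\,\partial g\,\partial g\|_{H^{s-1}}\lesssim a. \tag{2.1}$$

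The reduced Einstein equations are
$$\Box g=\mathcal N,\qquad\Box:=(g^{00})^{-1}g^{\alpha\beta}\partial_\alpha\partial_\beta=\partial_t^2+c^{i\beta}\partial_i\partial_\beta, \tag{2.2}$$
where $\mathcal N$ is a sum of terms $c\,\partial g\,\partial g$. Since $s>3/2$, we have $H^{s-1}\cdot H^{s-1}\subset H^{s-2}$ and $H^{s-1}\cdot H^{s-2}\subset H^{s-3}$. Hence (2.2) and its time derivative imply
$$\|\partial^jg\|_{L^\infty H^{s-j}}\lesssim1,\qquad j=1,2,3. \tag{2.3}$$
In particular, $\partial g$ and $\partial^2g$ are continuous in time in slightly weaker norms, and the equations hold at every time.

A *piece of frequency* $\ell\ge1$ is a tensor $k=Ug$, where $U=\psi(D/\ell)$ has a real kernel and $\psi$ belongs to a fixed finite subset of $C_c^\infty$. For $\ell>1$ we require $\operatorname{supp}\psi\subset\{1/2\le|\zeta|\le2\}$.

For an array $p_{\alpha\mu\nu}$ symmetric in $\mu,\nu$, standing for $\partial_\alpha k_{\mu\nu}$, define
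$$\Gamma(p)_{\sigma\mu\nu}=\tfrac12(p_{\mu\sigma\nu}+p_{\nu\sigma\mu}-p_{\sigma\mu\nu}),\qquad W_G(p)_\sigma=G^{\mu\nu}\Gamma(p)_{\sigma\mu\nu}.$$
The wave coordinate condition is $W_g(\partial g)=0$.

**Lemma 4.** If $k$ is a piece of frequency $\ell$, then
$$\|\partial^jk\|_{L^\infty L^2}\lesssim\ell^{j-s}\quad(j=1,2,3),\qquad\|\Box k\|_{L^1L^2}\lesssim\ell^{1-s}.$$
On every graph $C$,
$$\|W_g(\partial k)\|_C+\ell^{-1}\|\Box k\|_C\lesssim\ell^{1-s}.$$

*Proof.* The first bound follows from (2.3). For a component $w$ of $\partial g$, we claim that
$$\|[U,c]w\|_2\lesssim a\ell^{-s}. \tag{2.4}$$
The kernel estimate $\|[U,c]w\|_2\lesssim\ell^{-1}\|\nabla c\|_\infty\|w\|_2$ proves this for $\ell=1$. For $\ell>1$, it handles the part $(1-P_{\le\ell/16})w$. For $w'=P_{\le\ell/16}w$, Fourier supports give
$$[U,c]w'=U\big(w'\,(1-P_{\le\ell/16})c\big).$$
By (2.1), this has norm $\lesssim a\ell^{-s}$, which proves (2.4).

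Let $Z_1=W_g(\partial k)$ and $Z_2=\Box k$. By the gauge condition, $Z_1$ is a sum of commutators $[U,c]w$. Also
$$Z_2=U\mathcal N-[U,c^{i\beta}]\partial_i\partial_\beta g,\qquad[U,c]\partial_iw=[U\partial_i,c]w-U(w\,\partial_ic).$$
So (2.1) and (2.4) give $\|Z_j\|_{L^1L^2}\lesssim\ell^{j-1-s}$. Directly from the definitions, $\|Z_j\|_{L^\infty L^2}\lesssim\ell^{j-s}$ and
$$\|\partial_tZ_j\|_2\lesssim\|\partial^{j+1}k\|_2+\|\partial g\|_3\|\partial^jk\|_6\lesssim\ell^{j+1-s}.$$
Integration along vertical lines gives, for any graph,
$$\|F\|_C^2\le\|F(0)\|_2^2+2\int_0^T\|F\|_2\|\partial_tF\|_2\,dt. \tag{2.5}$$
Therefore $\|Z_j\|_C\lesssim\ell^{j-s}$. ∎

### The time weight

Set
$$b=P_{\le\lambda/32}g,\qquad h=g-b,\qquad\delta(t)=\lambda^{-1}+\|h(t)\|_\infty+\lambda^{-1}\|\partial b(t)\|_\infty.$$
Then
$$\lambda\|h\|_\infty+\|\partial h\|_\infty+\|\partial b\|_\infty+\lambda^{-1}\|\partial^2b\|_\infty\lesssim a. \tag{2.6}$$
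Only $\partial_t^2b$ needs comment. Write $\partial_t^2g=-\partial_i(c^{i\beta}\partial_\beta g)+O(|\partial g|^2)$. Bernstein's inequality then gives
$$\|\partial_t^2b\|_\infty\lesssim\lambda a+\lambda\big\||\partial g|^2\big\|_3\lesssim\lambda a.$$

The function $\delta$ is therefore absolutely continuous, with $|\delta'|\lesssim a$, and
$$\lambda^{-1}\le\delta\lesssim1,\qquad\int\delta\,dt\lesssim\lambda^{-1},\qquad\int|\delta'|\,dt\lesssim1.$$
Integrating $\partial_t(\delta|F|^2)$ along vertical lines yields
$$\|\delta^{1/2}F\|_C^2\lesssim\|F\|_{L^\infty L^2}^2+\lambda^{-1}\|F\|_{L^\infty L^2}\|\partial_tF\|_{L^\infty L^2}. \tag{2.7}$$
Finally, put $\Lambda(y)=1+\lambda|y|$. Since $g=b+h$ and $H=b+P_{\le\lambda}h$,
$$|g-H|\lesssim\delta,\qquad|g(t,x-y)-g(t,x)|\lesssim\Lambda(y)\delta(t). \tag{2.8}$$

## 3. Pointwise algebra

For an array $Y_{\alpha\beta\mu\nu}$ standing for $\partial_\alpha\partial_\beta k_{\mu\nu}$, with the corresponding symmetries, put
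$$\mathrm{Rm}(Y)_{\alpha\mu\beta\nu}=\tfrac12\big(Y_{\mu\beta\alpha\nu}+Y_{\alpha\nu\mu\beta}-Y_{\mu\nu\alpha\beta}-Y_{\alpha\beta\mu\nu}\big).$$
The coordinate formula for the Ricci tensor reads
$$\mathcal R(k):=(\det k)^2\mathrm{Ric}(k)=A(k)\,\mathrm{Rm}(\partial^2k)+Q_k(\partial k,\partial k). \tag{3.1}$$
Here $A(k)^{\alpha\beta}=(\det k)^2k^{\alpha\beta}$ is contracted with the indices $\alpha,\beta$ of $\mathrm{Rm}$. The symmetric bilinear form $Q_k$ is determined by
$$Q_k(p,p)_{\mu\nu}=(\det k)^2k^{\alpha\beta}k^{\sigma\tau}\big(\Gamma_{\sigma\mu\beta}\Gamma_{\tau\nu\alpha}-\Gamma_{\sigma\mu\nu}\Gamma_{\tau\alpha\beta}\big),\qquad\Gamma=\Gamma(p).$$
By Cramer's rule, $\mathcal R$ is a homogeneous polynomial of degree $8$ in $(k,\partial k,\partial^2k)$.

Fix a matrix $G$ satisfying (1.3) with $2B$, a number $0<\delta\lesssim1$, and a covector $\xi=(1,-v)$ with $|v|\le C_0$. Put $L=G^{-1}\xi$ and $q=G^{-1}(\xi,\xi)$. Suppressing the last two indices of $p$ and $Y$, define the seminorms
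$$[p]=\sum_i|p_i+v_ip_0|+(|q|+\delta^{1/2})|p|+|W_G(p)|,\qquad[Y]=\sum_\alpha[Y_{\alpha\,\cdot}].$$
Note that $[p]\lesssim|p|$.

We contract the indices $\mu,\nu$ with a tensor $\Pi^{\mu\nu}$ of one of three types. To each type we attach a number $\theta$:

- $\Pi=L\otimes L$, with $\theta=0$;
- $\Pi=L\otimes\partial_\nu$ or $\Pi=G^{-1}$, with $\theta=1$;
- any bounded $\Pi$ when $v=0$, with $\theta=0$.

**Lemma 5.** For these $\Pi$,
$$|\Pi^{\mu\nu}\mathrm{Rm}(Y)_{\alpha\mu\beta\nu}|\lesssim[Y]\quad\text{for all }\alpha,\beta, \tag{3.2}$$
$$|\Pi\cdot Q_G(p,p')|\lesssim[p]\,|p'|+\theta\,|p|\,[p']. \tag{3.3}$$
Moreover,
$$[Y]\lesssim Z:=\sum_{j=1}^3[Y_{j\,\cdot}]+|G^{\alpha\beta}Y_{\alpha\beta}|. \tag{3.4}$$

*Proof.* If $v=0$, then $|q|\gtrsim1$ and $[p]\approx|p|$. So the third type is immediate.

In general, put $\kappa=p_0$. By the definition of $[p]$,
$$p=\xi\otimes\kappa+O([p]),\qquad q\kappa=O([p]),\qquad\kappa L=\tfrac12(\operatorname{tr}_G\kappa)\,\xi+O([p]). \tag{3.5}$$

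*Proof of (3.2).* In the same way, $Y=\xi\otimes\xi\otimes\kappa+O([Y])$ with $\kappa=Y_{00}$. The last two relations of (3.5) hold with error $O([Y])$. Up to this error,
$$2\,\mathrm{Rm}(Y)_{\alpha\mu\beta\nu}=\xi_\mu\xi_\beta\kappa_{\alpha\nu}+\xi_\alpha\xi_\nu\kappa_{\mu\beta}-\xi_\mu\xi_\nu\kappa_{\alpha\beta}-\xi_\alpha\xi_\beta\kappa_{\mu\nu}.$$
Apart from multiples of $q\kappa$, its contractions with $L^\mu$ and with $G^{\mu\nu}$ are respectively
$$\xi_\alpha\big(\xi_\nu(\kappa L)_\beta-\xi_\beta(\kappa L)_\nu\big),\qquad\xi_\beta(\kappa L)_\alpha+\xi_\alpha(\kappa L)_\beta-\xi_\alpha\xi_\beta\operatorname{tr}_G\kappa.$$
Both are $O([Y])$.

*Proof of (3.3).* By (3.5),
$$2L^\mu\Gamma(p)_{\sigma\mu\beta}=q\kappa_{\sigma\beta}+\xi_\beta(\kappa L)_\sigma-\xi_\sigma(\kappa L)_\beta+O([p])=O([p]). \tag{3.6}$$
This proves (3.3) for $L\otimes\partial_\nu$. Together with $|W_G(p)|\le[p]$, it gives the bound $[p][p']$ for $L\otimes L$.

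For $\Pi=G^{-1}$, the second term of $Q_G$ is a product of two factors $W_G$. The first term is a multiple of $\Gamma(p)_{\sigma\mu\beta}\Gamma(p')^{\sigma\mu\beta}$. With an acceptable error, we may take $p=\xi\otimes\kappa$ and $p'=\xi\otimes\kappa'$. The product then equals
$$L^\mu\Gamma(p)_{\sigma\mu\beta}\,\kappa'^{\sigma\beta}-\tfrac12G^{-1}(\kappa L,\kappa'L)+\tfrac14q\,\kappa_{\mu\beta}\kappa'^{\mu\beta}.$$
Each term is acceptable by (3.5) and (3.6).

*Proof of (3.4).* We have $|Y_{00}|\lesssim Z+\sum_j|Y_{j\,\cdot}|$. Hence $(|q|+\delta^{1/2})|Y|\lesssim Z$.

Next, $Y_{ij}=-v_iY_{0j}+O(Z)$. Symmetry gives $v_iY_{0j}=v_jY_{0i}+O(Z)$. Since $q=G^{00}-2G^{0i}v_i+G^{ik}v_iv_k$, it follows that
$$v_jG^{\alpha\beta}Y_{\alpha\beta}=G^{00}(Y_{0j}+v_jY_{00})-qY_{0j}+O(Z).$$
Thus $Y_{j\beta}+v_jY_{0\beta}=O(Z)$ for every $\beta$, including $\beta=0$.

Applying $W_G$ gives $v_jW_G(Y_{0\,\cdot})=O(Z)$. Also $qW_G(Y_{0\,\cdot})=O(Z)$, and $|v|+|q|\gtrsim1$. Therefore $W_G(Y_{0\,\cdot})=O(Z)$, and so $[Y_{0\,\cdot}]\lesssim Z$. ∎

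## 4. Flux through translated graphs

Let $M\ge1$. Call a pair $(f,G)$ *$M$-admissible* if $f:\mathbb R^3\to[0,T]$ satisfies $|\nabla f|\le C_0$, the measurable matrix field $G(x)$ satisfies (1.3) with $2B$, and
$$|G-g|\le M\delta,\qquad G^{-1}(\xi,\xi)\le M\delta\qquad\text{a.e. on }C.$$
The pairs in Theorem 1 are $O(1)$-admissible. By (2.8),
$$(f,G)\text{ is }M\text{-admissible}\ \Longrightarrow\ (f(\cdot+y),G(\cdot+y))\text{ is }O(M\Lambda(y))\text{-admissible}. \tag{4.1}$$

At the point $x$, we use the seminorms of Section 3 with $G=G(x)$, $v=\nabla f(x)$ and $\delta=\delta(f(x))$. Write $\tau_yF(t,x)=F(t,x-y)$. In an expression such as $[\tau_y\partial k]$, only the argument is translated, and the seminorm is still the one at $x$.

**Lemma 6.** For an $M$-admissible pair and a piece $k$ of frequency $\ell$,
$$\big\|[\tau_y\partial k]\big\|_C+\ell^{-1}\big\|[\tau_y\partial^2k]\big\|_C\lesssim M\Lambda(y)(1+\ell/\lambda)^{1/2}\ell^{1-s}. \tag{4.2}$$
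If $s=2$ and $1\le\ell\le\lambda$, then also
$$\big\|[\tau_y\partial\,\partial_jP_{\le\ell}g]\big\|_C\lesssim M\Lambda(y). \tag{4.3}$$

*Proof.* By (4.1), it suffices to take $y=0$. For a component $w$ of $k$, consider the current
$$J^\alpha=-g^{\alpha\beta}\partial_\beta w\,\partial_tw+\tfrac12(\partial_t)^\alpha g^{-1}(dw,dw).$$
It satisfies $|\partial_\alpha J^\alpha|\lesssim|\Box w||\partial w|+a|\partial w|^2$. With $D_i=\partial_i+(\partial_if)\partial_t$, a direct computation gives
$$2J^\alpha\xi_\alpha=g^{ij}D_iw\,D_jw-g^{-1}(\xi,\xi)(\partial_tw)^2.$$
The matrix $(g^{ij})$ is uniformly positive by (1.3). Admissibility gives $-g^{-1}(\xi,\xi)\ge|q|-O(M\delta)$.

For Lipschitz $f$, we have the identity
$$\int J^\alpha\xi_\alpha\big|_C\,dx=\int J^0(0,x)\,dx+\int\!\!\int_0^{f(x)}\partial_\alpha J^\alpha\,dt\,dx.$$
Define
$$E(k)=\|\partial k\|_{L^\infty L^2}+\|\Box k\|_{L^1L^2}+\big(\lambda^{-1}\|\partial k\|_{L^\infty L^2}\|\partial^2k\|_{L^\infty L^2}\big)^{1/2}.$$
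By (2.7), $\|\delta^{1/2}\partial k\|_C\lesssim E(k)$. The identity therefore yields
$$\sum_i\|D_ik\|_C^2+\big\||q|^{1/2}\partial_tk\big\|_C^2\lesssim ME(k)^2.$$
Since $|q|\lesssim1$ and $|W_G(\partial k)-W_g(\partial k)|\lesssim M\delta|\partial k|$, we obtain
$$\big\|[\partial k]\big\|_C\lesssim ME(k)+\|W_g(\partial k)\|_C. \tag{4.4}$$
Lemma 4 now bounds the first term of (4.2).

For the second term, use (3.4) and
$$|G^{\alpha\beta}\partial_\alpha\partial_\beta k|\lesssim|\Box k|+M\delta|\nabla\partial k|.$$
Each $\ell^{-1}\partial_jk$ is again a piece. The bound therefore follows from the first term of (4.2), Lemma 4 and (2.7).

For (4.3), let $U=\partial_jP_{\le\ell}$ and $k=Ug$. The derivation of (4.4) applies to this $k$. The kernel estimate is now $\|[U,c]w\|_2\lesssim a\|w\|_2$, uniformly in $\ell$. Since $s=2$, (2.1)–(2.3) give
$$\|\partial k\|_2\lesssim1,\qquad\|\partial^2k\|_2\lesssim\ell,\qquad\|\Box k\|_2\lesssim a.$$
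Thus $E(k)\lesssim1$.

The term $W_g(\partial k)$ is a sum of commutators $[U,c]w$, with $w$ a component of $\partial g$. Each has $L^2$ norm $\lesssim\|cw\|_{H^1}+\|w\|_{H^1}\lesssim1$. Its time derivative $[U,\partial_tc]w+[U,c]\partial_tw$ has norm $\lesssim a$, by (2.1) and the kernel estimate. So (2.5) gives $\|W_g(\partial k)\|_C\lesssim1$, and (4.4) proves (4.3). ∎

We now sum over dyadic frequencies. Write $h=\sum_j\partial_jh_{(j)}$, where $h_{(j)}=\partial_j\Delta^{-1}h$, and put
$$\mathcal F_y=[\tau_y\partial h]+\sum_j\big(\lambda[\tau_y\partial h_{(j)}]+[\tau_y\partial^2h_{(j)}]\big).$$
For almost every $y$, (4.2) and $s>3/2$ give
$$\|\mathcal F_y\|_C\lesssim M\Lambda(y)\sum_{\ell\ge\lambda/16}(\ell/\lambda)^{1/2}\ell^{1-s}\lesssim M\Lambda(y)\lambda^{1-s}. \tag{4.5}$$
Since $s<3$,
$$\big\|[\tau_y\partial^2\partial_jb]\big\|_C\lesssim M\Lambda(y)\sum_{1\le\ell\le\lambda}\ell^{3-s}\lesssim M\Lambda(y)\lambda^{3-s}. \tag{4.6}$$

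Finally, choose a dyadic $\ell_0\approx\lambda^{1/2}$ and split $b=b'+b''$, with $b'=P_{\le\ell_0}g$. Then
$$\big\|[\tau_y\partial\,\partial_jb'']\big\|_C\lesssim M\Lambda(y)\lambda^{1-s_*}. \tag{4.7}$$
For $s\ne2$, this follows by summing $\ell^{2-s}$ over $\ell_0<\ell\le\lambda$. For $s=2$, it follows from (4.3).

## 5. Proof of Theorem 1

**Proposition 7.** For an $M$-admissible pair, and for $\Pi,\theta$ as in Section 3,
$$\|a^{-1}\Pi\cdot\mathcal R(H)\|_C\lesssim M^2\big(\lambda^{1-s}+\theta\lambda^{-s_*}\big).$$

*Proof.* Write $P=P_{\le\lambda}$, and let $\phi$ be its kernel. Put $K(y)=\lambda^3\Lambda(y)^{-10}$. Any fixed power of $\Lambda$ times $|\phi|+\lambda^{-1}|\nabla\phi|$ is $O(K)$. Also $\int K\Lambda^3\,dy\lesssim1$.

**Step 1: decomposition.** Since $\mathcal R$ has degree $8$, the spatial spectrum of $\mathcal R(b)$ lies in $|\zeta|\le\lambda/2$. Hence $P\mathcal R(b)=\mathcal R(b)$. Since $\mathcal R(g)=0$, we have the exact identity
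$$\mathcal R(H)=\big(\mathcal R(b+Ph)-\mathcal R(b)\big)-P\big(\mathcal R(b+h)-\mathcal R(b)\big). \tag{5.1}$$
For $w=h$ or $w=Ph$, (3.1) gives
$$\begin{aligned}\mathcal R(b+w)-\mathcal R(b)={}&A(b+w)\,\mathrm{Rm}(\partial^2w)+\big(A(b+w)-A(b)\big)\mathrm{Rm}(\partial^2b)\\&+Q_{b+w}(\partial w,\partial w+2\partial b)+(Q_{b+w}-Q_b)(\partial b,\partial b).\end{aligned}$$

Fix $(t,x)\in C$ with $a(t)<\infty$, and consider this expression at $(t,x-y)$. There $|b-G(x)|+|w|\lesssim M\Lambda\delta$. We make three changes:

- replace $A(b+w)-A(b)$ by the differential $A'(G)w$;
- replace $Q_{b+w}$ by $Q_G$ in the third term;
- discard the fourth term.

By (2.6) and $|\partial b|\le\lambda\delta$, the total error is $O\big(M\Lambda\,a\,\delta\,(\lambda|w|+|\partial w|)\big)$.

Inserting the result in (5.1), we obtain $\mathcal R(H)=I_1+I_2+I_3+I_4+\mathcal E$ at $(t,x)$, where
$$\begin{aligned}I_1&=\int\phi(y)\big(A(H)-A(\tau_yg)\big)\,\mathrm{Rm}(\tau_y\partial^2h)\,dy,\\I_2&=\int\phi(y)\big(A'(G)\tau_yh\big)\,\mathrm{Rm}(\partial^2b-\tau_y\partial^2b)\,dy,\\I_3&=Q_G(\partial Ph,\partial Ph)-\int\phi(y)\,Q_G(\tau_y\partial h,\tau_y\partial h)\,dy,\\I_4&=2\int\phi(y)\,Q_G(\tau_y\partial h,\partial b-\tau_y\partial b)\,dy.\end{aligned}$$
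For $s<2$, the integral $I_1$ is the pairing of an $H^1$ function of $y$ with an element of $H^{s-2}$.

Since $\delta|p|\lesssim[p]$ and $|h|\le\sum_j|\partial h_{(j)}|$, the error satisfies
$$|\mathcal E|\lesssim Ma\int K\,\mathcal F_y\,dy.$$

**Step 2: $I_1$, $I_3$ and $\mathcal E$.** In $I_1$, substitute $h=\sum\partial_jh_{(j)}$ and integrate by parts in $y$. Since $|H-\tau_yg|\lesssim a\Lambda/\lambda$,
$$\big|\nabla_y\big\{\phi(y)(A(H)-A(\tau_yg))\big\}\big|\lesssim aK(y).$$
Thus (3.2) gives $|\Pi\cdot I_1|\lesssim a\int K\mathcal F_y\,dy$.

The same bound holds for $\Pi\cdot I_3$, by (3.3) and the inequality $[\partial Ph]\le\int|\phi|\,[\tau_y\partial h]\,dy$. By Minkowski's inequality and (4.5), these terms and $\mathcal E$ contribute $O(M^2\lambda^{1-s})$.

**Step 3: $I_2$.** By (3.2) and $|h|\lesssim a/\lambda$,
$$|\Pi\cdot I_2|\lesssim a\lambda^{-2}\sum_j\int\!\!\int_0^1K(y)\,[\tau_{ry}\partial^2\partial_jb]\,dr\,dy.$$
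By (4.6), this contributes $O(M\lambda^{1-s})$.

**Step 4: $I_4$.** By (3.3),
$$|\Pi\cdot I_4|\lesssim a\int K\mathcal F_y\,dy+\theta\int|\phi|\,|\tau_y\partial h|\,[\partial b-\tau_y\partial b]\,dy.$$
The first integral was estimated in Step 2. In the second, split $b=b'+b''$. We have
$$[\partial b'-\tau_y\partial b']\lesssim|y|\lambda^{1/2}a\le\Lambda\,\delta^{1/2}a,\qquad\delta^{1/2}|\tau_y\partial h|\le\mathcal F_y.$$
So the contribution of $b'$ is again $O(a\int K\mathcal F_y\,dy)$. The contribution of $b''$ is
$$\lesssim\theta\,a\lambda^{-1}\sum_j\int\!\!\int_0^1K(y)\,[\tau_{ry}\partial\,\partial_jb'']\,dr\,dy.$$
By (4.7), it contributes $O(\theta M\lambda^{-s_*})$. ∎

*Proof of Theorem 1.* The quantities $\mathcal R(H)$ and
$$\mathcal S=(\det H)^3R(H)=(\det H)H^{\mu\nu}\mathcal R_{\mu\nu}(H)$$
are polynomials of degrees $8$ and $11$ in $H$ and its derivatives. Both are therefore fixed by $P_{\le32\lambda}$. Consequently, on $C$,
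$$|\Pi\cdot\nabla^j\mathcal R(H)|\lesssim\lambda^j\int K\,|\Pi\cdot\tau_y\mathcal R(H)|\,dy,\qquad|\nabla^j\mathcal S|\lesssim\lambda^j\int K\,|\tau_y\mathcal S|\,dy.$$

For the first integral, apply Proposition 7 to the translated pair (4.1). For the second, use the translated graph, with $G$ equal to the restriction of $H$ to it and $\Pi=G^{-1}$. Both pairs are $O(\Lambda(y))$-admissible by (2.8), so the integrals in $y$ converge.

Finally, $|\nabla^j(\det H)^{-2}|+|\nabla^j(\det H)^{-3}|\lesssim\lambda^j$. The Leibniz rule gives (1.5) and (1.6). ∎

Taking $f$ constant in Proposition 7, with $\Pi$ of the third type, we also obtain
$$\|\mathcal R(H)(t)\|_{L^2(\mathbb R^3)}\lesssim a(t)\lambda^{1-s}. \tag{5.2}$$

## 6. Proof of Theorem 2

Put $s=2+\gamma$. The truncation in [KR3] is ours with $\lambda$ replaced by a fixed multiple. On the time interval used there, $\|a\|_{L^2}\lesssim\lambda^{-4\epsilon_0}$.

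We use the following properties of the rescaled cones. All are also inputs to the proof of (1.2); see [KR3, §2] and [KR1, §4].

- The cones foliate the future of a point.
- $|S_{\tau,u}|=4\pi r^2$, with $r\approx\tau-u$.
- $|\nabla L|\lesssim r^{-1}+\Theta$, with $\|\Theta\|_{L^2L^\infty}\lesssim1$.
- $\|F\|_{L^2(S_{\tau,u})}\lesssim\|F\|_{H^1(\mathbb R^3)}$.

Each $C_u$ bounds a future set, so it lies in a non-timelike graph. Its generator $L$ is a bounded multiple of ours. Write
$$\nabla R_{44}=L^\mu L^\nu\nabla R_{\mu\nu}+2L^\mu(\nabla L^\nu)R_{\mu\nu}.$$
Rescaling multiplies the $L^1_tL^2(S_t)$ norm of $\nabla\mathrm{Ric}$ by $\lambda^{-1}$. By (1.5) and (1.7), the first term contributes $O(\|a\|_{L^2}\lambda^{-1-\gamma})$.

For the second term, let $e(\tau)=\|\mathcal R(\hat H)(\tau)\|_{L^2(\mathbb R^3)}$. Rescaling (5.2) gives
$$\|e\|_{L^2}\lesssim\|a\|_{L^2}\lambda^{-1-\gamma}.$$
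The spatial spectrum of $\mathcal R(\hat H)$ lies in a fixed ball. Bernstein's inequality and the trace inequality therefore give $\|\mathrm{Ric}(\hat H)\|_{L^2(S_{\tau,u})}\lesssim\min(r,1)\,e(\tau)$. The second term thus contributes at most a constant times
$$\int\big(\min(1,r^{-1})+\|\Theta(\tau)\|_\infty\big)\,e(\tau)\,d\tau\lesssim\|e\|_{L^2}.$$
This proves Theorem 2. ∎

## 7. Proof of Theorem 3

We use exact plane waves, as [EL] does for a different purpose.

### Step 1: local solutions

In this section, $u=t-x_1$ and $v=t+x_1$. The Rosen metric $-du\,dV+p(u)\,dx_2^2+r(u)\,dx_3^2$ has Ricci tensor
$$-\big(\Phi(p)+\Phi(r)\big)du^2,\qquad\Phi(p)=\frac{(\sqrt p)''}{\sqrt p}=\frac{p''}{2p}-\frac{p'^2}{4p^2}. \tag{7.1}$$

Let $\beta(u)=\epsilon u+\epsilon\eta\,\chi(\lambda u)$, where $\epsilon$ is small and independent of $\lambda$. We use one choice of $\eta,\chi$ for each part of the theorem:

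1. $\eta=\lambda^{-s}$ and $\chi(z)=\cos\omega z$;
2. $\eta=\lambda^{1/2-s}$ and $\chi\in C_c^\infty(\mathbb R)$.

On $|u|\le4$, solve $\rho''+\beta'^2\rho=0$ with $\rho(0)=1$ and $\rho'(0)=0$. Put
$$g^*=-du\,d(\rho(u)v)+p\,dx_2^2+r\,dx_3^2,\qquad p=\rho^2e^{2\beta},\quad r=\rho^2e^{-2\beta}.$$
Then $\Phi(p)+\Phi(r)=2(\rho''/\rho+\beta'^2)=0$, so $g^*$ is a vacuum metric.

On functions of $(u,V)$, where $V=\rho v$, its wave operator is proportional to $\partial_u\rho^2\partial_V+\partial_V\rho^2\partial_u$. This annihilates both $u$ and $V/\rho=v$. The coordinates $x_2,x_3$ also solve the wave equation. Hence $(t,x)$ are wave coordinates.

In both cases $\|\beta\|_{H^s(-4,4)}\lesssim\epsilon$. Since $H^{s-1}(-4,4)$ is an algebra, the equation for $\rho$ gives $\|\rho-1\|_{H^{s+1}}\lesssim\epsilon^2$. The data of $g^*$ on $|x|<2$ are therefore $O(\epsilon)$-close to flat data in $H^s\times H^{s-1}$, uniformly in $\lambda$.

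### Step 2: extension to $\mathbb R^3$

We cite two results.

**Gluing** [MOT, Theorem 1.7 with $\Gamma=2$, and Remark 1.9]. For $s>3/2$, there are $\epsilon_o,\mu_o,C_o>0$ with the following property. Take vacuum data on $1<|x|<2$ and on $32<|x|<64$. Let $d^2$ be the sum of their squared $H^s\times H^{s-1}$ distances from flat data. Let $\Delta\mathbf E,\Delta\mathbf P,\Delta\mathbf C,\Delta\mathbf J$ be the differences, outer minus inner, of the linearized ADM charges averaged over the annuli. Suppose
$$2|\Delta\mathbf P|<\Delta\mathbf E<\epsilon_o^2,\qquad|\Delta\mathbf C|+|\Delta\mathbf J|+d^2<\mu_o\Delta\mathbf E.$$
Then the data extend to vacuum data on $1<|x|<64$, with squared distance less than $C_o\Delta\mathbf E$ from flat data. Higher regularity persists.

**Evolution** [KR1, Main Theorem and §2; see also ST]. Let $s>2$. Consider smooth, uniformly hyperbolic, asymptotically flat data satisfying the constraints and the wave gauge. They have a solution satisfying (1.1), with $T$ and $B$ controlled by $\|\partial g(0)\|_{H^{s-1}}$.

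For the outer data, take time-symmetric Schwarzschild data of small fixed mass $m_0$. They have $\mathbf E\approx m_0$, their other charges vanish, and their distance from flat data is $O(m_0)$. The charges of the data of $g^*$ are $O(\epsilon)$. So the gluing theorem applies for all $\epsilon\ll m_0$.

Extend the lapse and shift of $g^*$ by cutting them off to $1$ and $0$. Determine their time derivatives from the wave gauge. The evolution theorem gives solutions $g$ satisfying (1.1) and (1.3), with $B,T$ independent of $\lambda$ and of small $\epsilon$. After decreasing $T\le1/10$, local uniqueness gives $g=g^*$ for $|x|\le1$.

### Step 3: the Ricci defect

We work in $|x|\le1/2$. By (2.3) and the decay of the kernel, the region $|x|>1$ affects $\nabla^n\partial^jH$, for $j\le2$, only by $O(\lambda^{-\infty})$. We omit such errors. We may then compute with $g^*$, with its profiles cut off outside $|u|\le3$.

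On functions of $u$, the operator $P$ is convolution with $\varphi_\lambda=\lambda\varphi(\lambda\,\cdot)$. Here $\varphi$ is even, and $\hat\varphi$ is the radial profile of $m$. At fixed $t$ we have $v=2t-u$. Hence $P(v\rho')=v(P\rho)'+w'(u)$ for some function $w$ of $u$ alone, and
$$H=-du\,d\big(vP\rho+w\big)+(Pp)\,dx_2^2+(Pr)\,dx_3^2.$$
So $H$ is again a Rosen metric, and (7.1) applies to it.

Write $F=O^*(z)$ if $|F^{(j)}|\lesssim_jz\lambda^j$ for all $j$. Put $\kappa=\lambda\eta$, so that $\eta+\kappa^2=o(\kappa)$.

Let $\rho_0=\cos\epsilon u$ and $\rho_1=\rho-\rho_0$. Then
$$\rho_1''+\epsilon^2\rho_1=-\epsilon^2\big(2\,(\eta\chi(\lambda u))'+\kappa^2\chi'(\lambda u)^2\big)\rho.$$
Apply Duhamel's formula, and integrate the first term by parts. For the second term, in both cases
$$\kappa^2\int_{-4}^4\chi'(\lambda u)^2\,du\lesssim\lambda^{2-2s}\le\eta.$$
This gives $\rho_1,\rho_1'=O(\eta)$. Differentiating the equation upgrades these bounds to $O^*(\eta)$.

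Put $p_0=\rho_0^2e^{2\epsilon u}$ and $p_1=p-p_0$. It follows that
$$p_1=O^*(\eta),\qquad p_1''=2\epsilon\lambda\kappa\,p_0\,\chi''(\lambda u)+O^*(\kappa).$$
For any $z=O^*(\eta)$,
$$\Phi(p_0+z)=\Phi(p_0)+\frac{z''}{2p_0}-\frac{p_0'z'}{2p_0^2}+O^*(\eta+\kappa^2).$$
Apply this with $z=p_1$ and with $z=Pp_1$. The commutator of $P$ with the first-order term is $O^*(\eta)$. Therefore
$$\Phi(Pp)-P\Phi(p)=\frac12\int\varphi_\lambda(y)\Big(\frac1{p_0(u)}-\frac1{p_0(u-y)}\Big)p_1''(u-y)\,dy+O^*(\eta+\kappa^2).$$
Put $X=(y\varphi)*\chi''$. Taylor expansion of $p_0$ shows that the right side equals
$$-\epsilon\kappa\,\frac{p_0'}{p_0}\,X(\lambda u)+O^*(\eta+\kappa^2).$$

The same computation for $r$ gives the opposite sign, with $r_0=\rho_0^2e^{-2\epsilon u}$ in place of $p_0$. Now $p_0'/p_0-r_0'/r_0=4\epsilon$, and $\Phi(p)+\Phi(r)=0$. We conclude that
$$\mathrm{Ric}(H)=\big(4\epsilon^2\kappa\,X(\lambda u)+O^*(\eta+\kappa^2)\big)\,du^2. \tag{7.2}$$

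### Step 4: lower bounds

*Part 1.* Choose $\omega>0$ with $m'(\omega)\ne0$. Then
$$X(z)=\omega^2m'(\omega)\sin\omega z,\qquad\kappa=\lambda^{1-s}.$$
Since $\lambda^2\eta\to0$, the metric $H$ is $O(\epsilon)$-close to the Minkowski metric in $C^2$ on our region, for large $\lambda$. Its geodesic flow is therefore $O(\epsilon)$-close to the flat flow in $C^1$.

As in [KR3], consider the cones with vertices on the timelike geodesic normal to $\{t=0\}$ at the origin. Let $C$ be the cone whose vertex has time $T/4$. Let $\mathcal Q$ be the cube of side $T/10$ centred at $(-T/2,0,0)$. Fix $\epsilon$ small enough that, over $\mathcal Q$,
$$|\nabla f+e_1|\le\tfrac14,\qquad|du(L)|\ge1,\qquad|\nabla L|\lesssim1.$$

Then $\partial_1(u|_C)\in[-3,-1]$. Changing variables from $x_1$ to $u$ gives $\int_{\mathcal Q}|X^{(n)}(\lambda u|_C)|\,dx\gtrsim1$. By (7.2),
$$\int_{\mathcal Q}\big|L^\mu L^\nu\partial_1^nR_{\mu\nu}(H)\big|(f(x),x)\,dx\gtrsim\lambda^{n+1-s}.$$
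The sets $S_t\cap\mathcal Q$ have bounded area. The coarea formula and Cauchy–Schwarz give the claimed lower bound. In $\nabla R_{44}$, the term containing $\nabla L$ is $O(\lambda^{1-s})$ over $\mathcal Q$, which is of lower order.

*Part 2.* Since $(y\varphi)'''\not\equiv0$, we can choose $\chi\in C_c^\infty$ with $X'(0)\ne0$. Let $C$ be the boundary of the $g$-causal future of the disc $\{t=x_1=0,\ |x|\le1/10\}$.

The function $u$ is nondecreasing along future causal curves. The lines on which $u,x_2,x_3$ are constant are null. Hence $C$ contains the null piece $\{u=0,\ x_2^2+x_3^2\le1/100\}$. On this piece, (7.2) gives
$$|\partial_1\mathrm{Ric}(H)|\gtrsim\lambda\kappa=\lambda^{5/2-s}.$$
This proves Theorem 3. ∎
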